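\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\def\be{\begin{eqnarray}}
\def\ee{\end{eqnarray}}
\def\0{\nonumber}
\newcommand{\del}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\Tr}{{\rm Tr}}
\newcommand{\tO}{\tilde\Omega}
\newcommand{\D}{{\cal D}}
\newcommand{\cE}{{\cal E}}
\newcommand{\cG}{{\cal G}}

\begin{document}

\begin{center}
{\LARGE\bf Generalized states on the Fock space\\[2mm] and the lump equation of motion in SFT}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vskip 1cm
{\bf Abstract.} The Bonora--Maccaferri--Tolla lump of open string field theory contains the inverse of $K+\phi_u$. So far this inverse has been defined, and the equation of motion verified, only on specially selected test states. On ordinary states the known regularizations leave an anomaly. We remove this restriction. On a locally convex algebra of test states containing the Fock space, we construct an exact two-sided inverse of $K+\phi_u$ and the powers $(K+\phi_u)^\lambda$, $\Re\lambda<0$, whose residue at $\lambda=-1$ is proportional to the deformed sliver. We then give a regularization of the lump for which the equation of motion holds in the limit, both against every test state and against the solution itself. Its energy and closed string overlap are those of a D24-brane.

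\section{Introduction}

Since the first analytic solution \cite{Schnabl} of Witten's open string field theory (SFT) \cite{Witten1}, solutions defined by a limit have been subjected to a standard set of tests. The equation of motion must hold against Fock space states and against the solution itself \cite{Okawa,FK}. The energy and the closed string overlap \cite{Ellwood1} must have the expected values. This paper concerns the lump built in \cite{BMT}, following \cite{Ellwood2}, from a boundary RG flow:
\be
\psi_u=c\phi_u-\frac1{K+\phi_u}\,B\,(\phi_u-\delta\phi_u)\,c\del c .\label{lump}
\ee

The inverse in (\ref{lump}) is usually regularized as $(K+\phi_u+\e)^{-1}$. Erler and Maccaferri \cite{EM} found that the observables then come out right, but that the equation of motion fails both against Fock states and against the solution. They left open whether another regularization could solve it (\cite{EM}, footnote 3).

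Bonora and Giaccari \cite{BG}, building on \cite{BGT3}, proposed to read such expressions as distributions, that is as functionals on a locally convex space of test string states. On their space the anomaly is the zero functional. Their test states, however, are combinations selected for the decay of their correlators with the anomalous term. Fock states are excluded, and the claim that the space is rich enough rests on an assumed nondegeneracy. They also left open the construction of $(K+\phi_u)^\lambda$ and the identification of the delta-like part of the inverse. The topological question was raised again in \cite{BT}. Exact lumps have since been obtained by a different method \cite{EM14,EM19}, which takes the boundary condition changing operators of the target background as input and does not settle the status of (\ref{lump}).

We adopt the distributional point of view of \cite{BG}, but impose no infrared condition on the test states. We obtain two results.
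\begin{itemize}
\item {\it On a test algebra $\D$ containing the Fock space, $K+\phi_u$ has an exact two-sided inverse and complex powers, and the deformed sliver plays the role of the delta function} (Theorem 1).
\item {\it There is a regularization of (\ref{lump}), within the $K,B,c,\phi_u$ algebra, which passes all four tests} (Theorem 2). In particular its equation of motion holds on all of $\D$. This answers the question of \cite{EM}.
\end{itemize}

The closest precedent for the second result is due to Masuda \cite{Masuda}. For the double brane of \cite{MS} he restored the equation of motion by means of widely separated cutoffs and a phantom term, although without obtaining the expected overlap. We use instead a gauge transformation of the type introduced in \cite{Okawa}, which preserves the observables computed in \cite{EM}. The outcome has the form ``tachyon vacuum plus phantom term'' studied in \cite{EM,EMph}. Regulators that depend on the total circumference of the cylinder, which we use for the first result, appear in \cite{MS,HK}.

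Section 2 recalls two elementary examples that will guide us, and section 3 fixes the notation. In section 4 we define the test states and estimate their correlators. Sections 5 and 6 contain the two theorems, and section 7 discusses their scope.

\section{Two examples from ordinary distributions}

On the real line we have both $x\,\delta(x)=0$ and $x\cdot{\rm pv}\frac1x=1$. A zero mode therefore does not prevent the existence of an inverse in the dual space, and the test functions need not vanish at the origin. The zero mode reappears as the residue of $x_+^\lambda$ at $\lambda=-1$, see \cite{GS}. This is the model for section 5.

Products, on the other hand, depend on how their factors are approximated. Let $\delta_\e(x)=\e^{-1}e^{-x/\e}\theta(x)$ and $\theta_\eta(x)=(1-e^{-x/\eta})\theta(x)$, which tend to $\delta$ and $\theta$. Then
\be
\int dx\,\theta_\eta(x)\,\delta_\e(x)=\frac{\e}{\e+\eta}.\0
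\ee
The product tends to $\frac12\delta$ if $\eta=\e$, and to zero if $\e/\eta\to0$. The anomaly of the lump will disappear in the same way in section 6.

\section{The lump and its anomaly}

We use the sliver frame and the normalizations of \cite{BMT,BG}. The relevant operator is that of \cite{Witten2},
\be
\phi\equiv\phi_u=u\,(:\!X^2\!:+\,2\ln u+2A),\qquad A=\gamma-1+\ln4\pi ,\label{phi}
\ee
with $u>0$ fixed. We write
\be
&&\phi'=\phi-\delta\phi=\phi+2u,\qquad F=\phi'c\del c,\qquad H=K+\phi,\0\\
&&\Omega^t=e^{-tK},\qquad \tO^t=e^{-tH},\qquad R_\e=\int_0^\infty dt\,e^{-\e t}\,\tO^t=\frac1{H+\e}.\0
\ee
The state $\tO^t$ is a strip of width $t$ with the interaction $e^{-\int\phi}$ on its boundary. The contraction $\langle\chi,\xi\rangle=\Tr[\chi\xi]$ is the correlator on the cylinder obtained by gluing the strips.

At finite regulator we use the standard rules of the $K,B,c,\phi$ algebra \cite{BMT,EM}. A product in which two $c$'s collide is zero, the matter singularities being only logarithmic. We have $Q(c\phi)=F$, and the derivation $Q_\phi=Q+[c\phi,\,\cdot\,\}$ acts as
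\be
Q_\phi B=H,\qquad Q_\phi c=c\del c,\qquad Q_\phi R_\e=R_\e\,\phi'\del c\,R_\e .\label{rules1}
\ee
Moreover $B^2=0$, $\{B,c\}=1$, $[B,R_\e]=0$, and
\be
Bc\del c\,B=\del c\,B,\qquad R_\e\,\del c\,R_\e=[c,R_\e],\qquad R_\e-R_\eta=(\eta-\e)R_\e R_\eta .\label{rules2}
\ee

The usual regularization of (\ref{lump}) and its anomaly are (\cite{EM}, sections 4.1 and 4.2)
\be
\Phi_\e=c\phi-R_\e BF,\qquad Q\Phi_\e+\Phi_\e^2=\Gamma_\e\equiv\e R_\e F.\label{anomaly}
\ee
One has $\Phi_\e=\psi^\e+\Delta_\e$, with
\be
\psi^\e=c(\phi+\e)-R_\e B(\phi'+\e)c\del c,\qquad \Delta_\e=-\e c+\e R_\e Bc\del c .\label{split}
\ee
For every $\e>0$, $\psi^\e$ is an exact solution representing the tachyon vacuum.

On a fully deformed cylinder of circumference $T$ the boundary field $X$ is Gaussian. Its partition function and propagator are \cite{Witten2,BMT}
\be
g_T=\sqrt{\frac{s}{2\pi}}\,\Gamma(s)\,e^{s(1-\ln s)},\qquad G_T(x)=\sum_{k\in{\mathbb Z}}\frac{e^{2\pi ikx/T}}{|k|+s},\qquad s=2uT.\0
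\ee
Since $\ln g_T$ is the remainder in Stirling's formula, $g_T$ decreases to 1, and
\be
g_T\le C(1+T^{-1/2}),\qquad g_T\sim1+\frac1{24uT}+\ldots\quad(T\to\infty),\label{g}
\ee
with a complete asymptotic series in $1/T$. Throughout, $C$ denotes a constant that may depend on $u$ and on the test state, but not on regulators or Schwinger parameters.

Set $\mu=4\pi u$. Poisson summation gives $G_T(x)=\sum_nG(x+nT)=G(x)+r_T(x)$, where
\be
G(x)&=&\int_{\mathbb R}dp\,\frac{e^{ipx}}{|p|+\mu}=2\int_0^\infty dq\,\frac{q\,e^{-q|x|}}{q^2+\mu^2},\0\\
r_T(x)&=&4\int_0^\infty dq\,\frac{q\cosh qx}{(q^2+\mu^2)(e^{qT}-1)},\qquad |x|<T.\label{rT}
\ee
Thus $G$ is positive and decreasing in $|x|$, with $|G^{(k)}(x)|\le C_k|x|^{-2-k}$ and $\int_0^\infty G=\pi/\mu$. Near the origin $G(x)=-2\ln(\mu|x|)-2\gamma+o(1)$. Comparing with (\ref{phi}), the normalized one-point function of $\phi'$ is $m_T=u\,r_T(0)=2u\sum_{n\ge1}G(nT)$. Let $d(x)$ be the distance of $x$ from $T{\mathbb Z}$. Bounding the sums over $n$ termwise or by integrals, we get
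\be
0<m_T\le\min\Big(\frac1{2T},\frac C{T^2}\Big),\qquad 0<G_T(x)\le2G(d(x))+\frac CT .\label{mG}
\ee

\section{The algebra of test string fields}

\subsection{Test states and generalized states}

The lump is translation invariant along the 25 directions other than $X$. We work at zero momentum and per unit volume in these spectator directions.

An {\it elementary test state} is a finite star product of factors
\be
\tO^t\quad(t>0),\qquad\qquad \Omega^{t}\,V(k)\,\Omega^{t'}\quad(t,t'>0),\label{gen}
\ee
integrated over its momenta $k_1,\ldots,k_n$ with a wave function $f\in C_c^\infty({\mathbb R}^n)$. Here $V(k)$ is any Fock space vertex operator, of any ghost number, with momentum $k$ along $X$. The {\it width} $w$ of the state is the sum of the widths of its factors.

Let $\D$ be the linear span of these states. We identify two combinations if they have the same contraction with every wedge state with insertions, deformed or not. Then $\D$ is an algebra under the star product. We give it the finest locally convex topology for which all the maps $f\mapsto\chi$ are continuous. The contractions just mentioned are continuous and separate points, so $\D$ is Hausdorff.

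A {\it generalized state} is an element of the dual $\D'$, taken with the weak topology. A linear functional is in $\D'$ exactly when it is an ordinary distribution in $f$ for each product of factors (\ref{gen}). Hence pointwise limits of sequences in $\D'$ belong to $\D'$. This takes care of the continuity of all the functionals below.

The states $\Omega^{1/2}V\Omega^{1/2}$ are the wave packets of the Fock space. So $\D$ is rich enough by construction: {\it a string field that vanishes on $\D$ has all its Fock space components equal to zero.}

We will need to know that the width belongs to the state and not to the way it is written.

\medskip
{\bf Lemma 1.} {\it $\D$ is the direct sum of its subspaces of definite width.}

\medskip
{\bf Proof.} Suppose $\sum_j\chi_j=0$, where the $\chi_j$ have distinct widths $w_j$. Let $\xi$ be a wedge state with insertions, of width $v>0$. Insert in $\xi$ the stress tensor of a spectator boson and send it to $i\infty$. Its contractions with the other operators vanish exponentially. What remains is its one-point function, a nonzero constant times $(w_j+v)^{-2}$. Repeating this $n$ times gives $\sum_j(w_j+v)^{-2n}\langle\chi_j,\xi\rangle=0$ for all $n\ge0$. This is a Vandermonde system, so each $\langle\chi_j,\xi\rangle$ vanishes. $\square$

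\subsection{Matter correlators}

By linearity it suffices to consider an elementary state $\chi$ whose vertex operators are products of a matter and a ghost factor. We place it on $0\le x\le w$ and close the cylinder with a deformed strip on $w\le x\le T$. Let $M(T)$ be the matter correlator, and $M(x,T)$ the same with an additional $\phi'(x)$, $w\le x\le T$.

\medskip
{\bf Lemma 2.} {\it Both correlators are continuous, up to and including $T=w$. For $T\to\infty$, $M(T)/g_T$ has an asymptotic series in nonnegative powers of $T^{-2}$. Moreover}
\be
|M(T)|\le C,\qquad |M(x,T)|\le\frac{C}{(1+d(x))^2}.\label{matter}
\ee

{\bf Proof.} The spectator bosons contribute a convergent series in $T^{-2}$, so we need only consider $X$. Let $N\subset[0,w]$ be the undeformed part of the boundary. We assume $T\ge T_0$, where $T_0=w+1$ if $N=[0,w]$ and $T_0=w$ otherwise. The remaining range is treated in the Appendix.

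Start from the fully deformed cylinder and remove the interaction on $N$ by inserting $\exp\int_N\phi$. Let ${\sf G}_T$ be the operator on $L^2(N)$ with kernel $G_T(x-y)$, where $G_\infty=G$. It is Hilbert--Schmidt, and continuous in that norm for $T\in[T_0,\infty]$. The operator $2u{\sf G}_T$ is the compression to $N$ of the Fourier multiplier $\mu/(|p|+\mu)$. This multiplier is smaller than 1 except at $p=0$, and no nonzero constant is supported in $N$. So the largest eigenvalue of $2u{\sf G}_T$ is smaller than 1, uniformly in $T$ by compactness of $[T_0,\infty]$. Hence $S_T=(1-2u{\sf G}_T)^{-1}\ge1$ is uniformly bounded. The new measure is Gaussian, with total mass and covariance
\be
Z_T&=&g_T\,e^{(m_T-2u)|N|}\,{\det}_2(1-2u{\sf G}_T)^{-1/2}>0,\0\\
\cG_T(x,y)&=&G_T(x-y)+2u\,(h_x,S_Th_y),\qquad h_x=G_T(\,\cdot-x)\big|_N .\label{cov}
\ee
Here $\det_2$ is the regularized determinant, which is analytic on Hilbert--Schmidt operators \cite{Simon}. For $y\in N$, (\ref{cov}) reduces to $\cG_T(x,y)=(S_Th_x)(y)$.

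The vertex operators sit at distinct interior points of $N$. There the boundary condition is Neumann, so $\cG_T(x,y)+2\ln|x-y|$ is smooth by reflection. By Wick's theorem, at fixed momenta $M(T)/Z_T$ is an entire function of finitely many values and derivatives of this smooth kernel.

To control these derivatives, let ${\cal X}$ be the Fr\'echet space of functions in $L^2(N)$ that are smooth in the interior of $N$. Convolution with $G_T$ gains one Sobolev derivative, and its kernel is smooth off the diagonal. Iterating $S_Th=h+2u{\sf G}_TS_Th$ therefore shows that $S_T$ is continuous on ${\cal X}$, uniformly in $T$. On $N\times N$ we have
\be
\cG_T-\cG_\infty=S_\infty\,r_T\,S_T,\qquad S_T=S_\infty+2u\,S_\infty\,r_T\,S_T,\label{res}
\ee
and we apply this regularity in each of the two variables. By (\ref{rT}), $r_T$ has an asymptotic series in $T^{-2},T^{-4},\ldots$, uniformly with all derivatives on $[-w,w]$. Iterating (\ref{res}) gives such a series for all the derivatives we need. The ratio $Z_T/g_T$ also expands in $T^{-2}$. Everything is continuous in $T$ and uniform on the support of $f$, which proves the claims about $M(T)$.

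Finally, in the Gaussian measure (\ref{cov}) the operator $\phi'(x)$ has expectation value
\be
m_T+2u^2(h_x,S_Th_x).\label{onept}
\ee
Its contractions with the vertex operators are derivatives of $S_Th_x$ at interior points of $N$. The bounds on $G$ give $h_x=O((1+d(x))^{-2})$ in ${\cal X}$. This remains true, with continuous dependence on $x$, when $x$ touches $N$, because a logarithm is square integrable. Together with (\ref{mG}) this proves the claims about $M(x,T)$. $\square$

\subsection{Ghost correlators}

Define
\be
e_1(x)=\frac T{2\pi}\sin\frac{2\pi x}T,\qquad e_2(x)=\frac{T^2}{\pi^2}\sin^2\frac{\pi x}T,\qquad \sigma(x)=\frac{x-e_1(x)}T .\0
\ee
The functions $1,e_1,e_2$ are the zero modes of $c$. By Wick's theorem the correlator of $n+3$ fields $c(x_i)$ and $n$ fields $b(y_j)$ is, up to a sign, the determinant with rows
\be
\Big(1,\ e_1(x_i),\ e_2(x_i),\ \frac\pi T\cot\frac{\pi(x_i-y_1)}T,\ \ldots,\ \frac\pi T\cot\frac{\pi(x_i-y_n)}T\Big).\label{det}
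\ee
A $B$ insertion is the integral of $b$ along a vertical line. It turns a cotangent column into $\pm x_i/T$ plus a constant, provided the $x_i$ are measured on the cylinder cut along that line. Subtracting zero mode columns, we can replace this column by $\sigma(x_i)$. With $d=d(x)$ we have
\be
|e_1|\le d,\quad |e_1'|\le1,\quad |e_2|\le d^2,\quad |e_2'|\le2d,\quad |\sigma|\le\frac{C|x|^3}{T^3},\quad |\sigma'|\le\frac{Cd^2}{T^3}.\label{entries}
\ee

In the geometry of section 4.2, call {\it fixed} the ghost insertions of $\chi$ and those at the point $0\equiv T$.

\medskip
{\bf Lemma 3.} {\it A correlator of fixed insertions is a convergent series in $T^{-2}$, bounded for $T\ge w$. Let $w\le x\le x'\le T$, and let $B$ lie between the last added insertion and $T$. If we add $B$, or $c(x)B$, or $c(x)\del c(x')B$, the correlator is bounded respectively by}
\be
\frac C{T^3},\qquad\quad C\,\frac{x^3}{T^3},\qquad\quad C\,\frac{x^3}{T^3}\,(1+d(x'))^2 .\label{ghost}
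\ee

{\bf Proof.} The first statement is read off from (\ref{det}). In a row belonging to a fixed insertion the $\sigma$ entry is $O(T^{-3})$, however many derivatives are taken, and the other entries are $O(1)$. In the row of $c(x)$ the $\sigma$ entry is $O(x^3/T^3)$ and the others are $O(x^2)$. In the row of $\del c(x')$ they are $O(d'^2/T^3)$ and $O(1+d')$, with $d'=d(x')$. The cotangents are harmless because the $y_j$ are interior to $[0,w]$. Now expand along the $\sigma$ column. In the last case this gives
\be
C\,T^{-3}\big[x^3(1+d')+x^2d'^2+x^2(1+d')\big],\0
\ee
which implies (\ref{ghost}) since $x\ge w>0$. The other two cases follow by omitting rows. $\square$

\medskip
The first bound in (\ref{ghost}) is the known fact that $B$ annihilates the sliver, see \cite{EM}. The second shows that the suppression survives the insertion of a $c$ far from the test state, as long as $x\ll T$.

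\section{The inverse of $K+\phi_u$}

The string field $H$ acts on a generalized state $\Theta$ as the generator of the deformed wedge states:
\be
\langle\chi,H\Theta\rangle=-\frac d{ds}\langle\chi\,\tO^s,\Theta\rangle\Big|_{s=0^+},\qquad
\langle\chi,\Theta H\rangle=-\frac d{ds}\langle\tO^s\chi,\Theta\rangle\Big|_{s=0^+},\0
\ee
whenever these derivatives exist for all $\chi\in\D$.

\medskip
{\bf Theorem 1.} {\it
\begin{itemize}
\item[(i)] The limit $\tO^\infty=\lim_{t\to\infty}\tO^t=\lim_{\e\to0}\e R_\e$ exists in $\D'$, and $H\tO^\infty=\tO^\infty H=0$. Both $\tO^\infty$ and $\lim_{\e\to0}\Gamma_\e$ are nonzero on the Fock space.
\item[(ii)] For $\chi$ of width $w$ let
\be
\langle\chi,H^{-1}\rangle=\lim_{L\to\infty}\left[\int_0^{L-w}dt\,\langle\chi,\tO^t\rangle-\Big(L+\frac{\ln L}{24u}\Big)\langle\chi,\tO^\infty\rangle\right].\label{inverse}
\ee
This defines an element of $\D'$, and $H\,H^{-1}=H^{-1}H=1$ on all of $\D$.
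\item[(iii)] It belongs to a family $H^\lambda\in\D'$, $\Re\lambda<0$, with $H\,H^{\lambda-1}=H^{\lambda-1}H=H^\lambda$. Off the integers $H^\lambda$ is given by a meromorphic function of $\lambda$, and
\be
\mathop{\rm Res}_{\lambda=-1}\,(K+\phi_u)^\lambda=\frac1{24u}\,\tO^\infty .\label{residue}
\ee
\end{itemize}}

{\bf Proof.} Let $\rho(t)=\langle\chi,\tO^t\rangle$. By Lemmas 2 and 3, $\rho$ is continuous for $t\ge0$, with $\rho(0)=\langle\chi,1\rangle$. At infinity it is $g_{t+w}$ times a series in $(t+w)^{-2}$. So (\ref{g}) gives
\be
\rho(t)\sim\sum_{j\ge0}a_j\,t^{-j},\qquad a_1=\frac{a_0}{24u}.\label{rho}
\ee
Multiplying $\chi$ by $\tO^s$, on either side, replaces $\rho(t)$ by $\rho(t+s)$ and $w$ by $w+s$.

(i) Both limits equal $a_0$, which is unchanged by this shift. Now take $\chi=\int dk\,f(k)\,\Omega^{1/2}V(k)\Omega^{1/2}$ with $f\ge0$, $f\neq0$. For $V=c\del c\del^2c\,e^{ikX}$, $a_0$ is a nonzero multiple of $Z_\infty\int dk\,f\,e^{-vk^2/2}>0$, where the real number $v$ is the regular part of $\cG_\infty(\frac12,\frac12)$. For $V=c\,e^{ikX}$, (\ref{onept}) gives
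\be
\lim_{\e\to0}\langle\chi,\Gamma_\e\rangle=\pm\frac{Z_\infty}4\int dk\,f(k)\,e^{-vk^2/2}\Big[2u^2(h_0,S_\infty h_0)-uk^2\,\cG_\infty(0,\tfrac12)^2\Big].\0
\ee
Since $S_\infty\ge1$ and $h_0\ne0$, this is nonzero when $f$ is supported close to $k=0$.

(ii) The limit exists by (\ref{rho}), and extends linearly to $\D$ by Lemma 1. Under the shift the integral becomes $\int_s^{L-w}\rho$, while the subtraction is unchanged. Hence
\be
\langle\chi\tO^s,H^{-1}\rangle=\langle\tO^s\chi,H^{-1}\rangle=\langle\chi,H^{-1}\rangle-\int_0^sdt\,\rho(t).\0
\ee
Differentiating at $s=0$ proves the claim.

(iii) For $z=-\lambda$, define $\langle\chi,H^{-z}\rangle$ as the constant term in the large $L$ expansion of
\be
\frac1{\Gamma(z)}\int_0^{L-w}dt\,t^{z-1}\rho(t).\0
\ee
For $z=1$ this is (\ref{inverse}). Multiply the identity $t^z-(t-s)_+^z=z\int_0^sds'\,(t-s')_+^{z-1}$ by $\rho(t)$ and integrate up to $L-w$. The expansions in $L$ are uniform in $s'\in[0,s]$, so taking constant terms gives
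\be
\langle\chi-\chi\tO^s,H^{-z-1}\rangle=\int_0^sds'\,\langle\chi\tO^{s'},H^{-z}\rangle .\0
\ee
The integrand is continuous in $s'$, and the recursion follows. For noninteger $z$ with $0<\Re z<n$, the constant term is $1/\Gamma(z)$ times
\be
\int_0^1dt\,t^{z-1}\rho(t)+\int_1^\infty dt\,t^{z-1}\Big(\rho(t)-\sum_{j<n}a_jt^{-j}\Big)+\sum_{j<n}\frac{a_j}{j-z}.\0
\ee
This is meromorphic, and the term $a_1/(1+\lambda)$ gives (\ref{residue}). $\square$

\medskip
{\bf Remark.} The cutoff $L$ in (\ref{inverse}) is on the circumference of the whole cylinder. A cutoff on $t$ alone would add $w\,a_0$ to (\ref{inverse}), and the product with $H$ would be the familiar $1-\tO^\infty$. If $\chi$ has definite width and annihilates $\tO^\infty$, then $\rho=O(t^{-2})$ and (\ref{inverse}) is the convergent Schwinger integral. This is the principal value prescription of \cite{BG}, which (\ref{inverse}) extends to states that do not decay.

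\section{The equation of motion}

Theorem 1 does not by itself prove the equation of motion, which involves a product of generalized states. Part (i) shows in fact that the regularization $\Phi_\e$ fails on any test space containing the Fock space. We have to change the regularization.

\subsection{A regularization with two scales}

Let $0<\e<\eta\le1$ and $\kappa=\eta-\e$. By (\ref{rules2}) the string fields
\be
U=1+\kappa R_\e Bc,\qquad U^{-1}=1-\kappa R_\eta Bc\0
\ee
are inverse to each other. Both contain only exponentially damped Schwinger integrals. We define
\be
\Psi=U^{-1}(Q+\Phi_\e)U,\qquad \cE=Q\Psi+\Psi^2=U^{-1}\Gamma_\e U.\label{Psi}
\ee
To make this explicit, note that $U^{-1}c=c$, $U^{-1}R_\e B=R_\eta B$, and
\be
\Pi\equiv\e\,U^{-1}R_\e=\e R_\eta+\e\kappa\,R_\eta\,cB\,R_\e .\label{Pi}
\ee
From (\ref{rules1}) and (\ref{rules2}),
\be
Q_\phi U&=&\kappa\big(R_\e\phi'\del c\,R_\e Bc+c-\e R_\e c-R_\e Bc\del c\big),\0\\
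R_\e BF\,U&=&R_\e BF+\kappa R_\e\phi'\del c\,R_\e Bc .\0
\ee
The difference of these two lines is
\be
U(\Psi-c\phi)=\kappa c-\kappa\e R_\e c-R_\e B(\phi'+\kappa)c\del c .\label{UPsi}
\ee
The regularized lump is therefore
\be
\Psi=c(\phi+\kappa)-R_\eta B(\phi'+\kappa)c\del c-\kappa\,\Pi c,\qquad \cE=\Pi\,F\,U .\label{explicit}
\ee
Likewise (\ref{rules2}) gives $\Delta_\e U=\Delta_\e-\kappa\e R_\e c$. Comparing (\ref{explicit}) with (\ref{split}), we find
\be
\Xi\equiv\Psi-\psi^\eta=-\e c+\e R_\eta Bc\del c-\kappa\,\Pi c=U^{-1}\Delta_\e U.\label{Xi}
\ee

The energy of the D25-brane is infinite because $X$ is noncompact. As in \cite{BGT1}, we therefore measure energies from the tachyon vacuum:
\be
E=\frac12\langle\Xi,{\cal Q}\Xi\rangle+\frac13\langle\Xi,\Xi^2\rangle,\qquad {\cal Q}=Q+[\psi^\eta,\,\cdot\,\}.\label{energy}
\ee

{\bf Theorem 2.} {\it For every $\chi\in\D$, and in particular for every Fock state,
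\begin{itemize}
\item[(i)] $|\langle\chi,\Psi-\psi_u\rangle|\le C\eta$, where $\psi_u=c\phi-\int_0^\infty dt\,\tO^tBF$ is the lump (\ref{lump});
\item[(ii)] $|\langle\chi,Q\Psi+\Psi^2\rangle|\le C\,\e/\eta$.
\end{itemize}
Moreover,
\begin{itemize}
\item[(iii)] $|\langle\Psi,Q\Psi+\Psi^2\rangle|\le C\,\e/\eta$;
\item[(iv)] $\langle\Xi,{\cal Q}\Xi+\Xi^2\rangle=O(\e)$ and $E=\frac1{2\pi^2}+O(\e)$, and for $\e\to0$ the closed string overlap of $\Xi$ tends to the disk amplitude of the D24-brane.
\end{itemize}
Hence all four tests are passed when $\eta\to0$ and $\e/\eta\to0$, for instance with $\e=\eta^2$.}

\medskip
The proof occupies the next three subsections. We denote by $t_1$ the Schwinger parameter of $R_\eta$.

\subsection{Contraction with test states}

From (\ref{Pi}), (\ref{explicit}) and $BFB=\phi'\del c\,B$ we obtain
\be
\cE&=&\e\,R_\eta F+\e\kappa\,R_\eta\,c\,R_\e B\,F+\e\kappa\,R_\eta\,F\,R_\e B\,c\0\\
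&&+\,\e\kappa^2\,R_\eta\,c\,R_\e\,\phi'\del c\,R_\e B\,c .\label{four}
\ee
Contract with an elementary $\chi$ and set $x=w+t_1$. The last factor of each term is a fixed insertion at $0\equiv T$. By (\ref{matter}) and Lemma 3, the correlator in the first term is bounded, and the one in the second is at most $Cx^3/T^3$.

The last two terms contain $c(x)\,\phi'\del c(x')\,B$, with $x'=x$ and $x'=x+t_2$ respectively. The factor $(1+d(x'))^2$ in (\ref{ghost}) is compensated by the decay in (\ref{matter}). So these correlators are also at most $Cx^3/T^3$.

We can now drop the damping factors of the $R_\e$'s, because
\be
\int_0^\infty\frac{x^3\,dt_2}{(x+t_2)^3}=\frac x2,\qquad \int_0^\infty\!\!\int_0^\infty\frac{x^3\,dt_2\,dt_3}{(x+t_2+t_3)^3}=\frac{x^2}2 .\0
\ee
Since $\kappa<\eta\le1$,
\be
|\langle\chi,\cE\rangle|\le C\e\int_0^\infty dt_1\,e^{-\eta t_1}\,(1+\kappa x+\kappa^2x^2)\le C\,\frac\e\eta ,\0
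\ee
which is (ii). The estimate of the first two terms also gives $\langle\chi,\Pi c\rangle=O(\e/\eta)$.

For (i), note that $\langle\chi,\tO^tBF\rangle$ and $\langle\chi,\tO^tBc\del c\rangle$ are $O((t+w)^{-3})$. So the integral defining $\psi_u$ converges absolutely and needs none of the subtractions of (\ref{inverse}). We have
\be
\Psi-\psi_u=\kappa c+\int_0^\infty dt\,(1-e^{-\eta t})\,\tO^tBF-\kappa R_\eta Bc\del c-\kappa\,\Pi c .\0
\ee
Using $1-e^{-\eta t}\le\eta t$, each term is $O(\eta)$ when contracted with $\chi$.

\subsection{Contraction with the solution}

Since $FUc=Fc=0$, the term $c\phi$ of $\Psi$ drops out of $\langle\Psi,\cE\rangle$, and so does the term $\kappa c$ of (\ref{UPsi}). By (\ref{Pi}), (\ref{UPsi}) and cyclicity, $-\langle\Psi,\cE\rangle=I_1+I_2+I_3+I_4$, with
\be
I_1&=&\e\,\Tr\big[(\phi'+\kappa)c\del c\;R_\eta\;\phi'c\del c\;R_\e B\big],\0\\
I_2&=&\e\kappa\,\Tr\big[(\phi'+\kappa)c\del c\;R_\eta\,c\,R_\e\;\phi'\del c\;R_\e B\big],\0\\
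I_3&=&\e^2\kappa\,\Tr\big[F\,R_\e\,c\,R_\eta\big],\0\\
I_4&=&\e^2\kappa^2\,\Tr\big[F\,R_\e\,c\,R_\eta\,c\,R_\e B\big].\0
\ee
The whole boundary is now deformed, and $T$ is the sum of the Schwinger parameters. We put the first $c\del c$ at the origin, where it removes the columns $1$ and $e_1$ from the determinant.

In $I_1$ and $I_2$ the other ghosts are $c(t_1)\del c(x')B$, with $x'=t_1$ and $x'=t_1+t_2$ respectively. Let $d=d(x')$. By (\ref{entries}) and (\ref{mG}), the ghost and matter factors obey
\be
|e_2(t_1)\sigma'(x')-\sigma(t_1)e_2'(x')|&\le&C\,T^{-3}\,(t_1^2d^2+t_1^3d),\0\\
g_T\big(m_T^2+\kappa m_T+2u^2G_T(x')^2\big)&\le&C\,g_{t_1}\big(T^{-2}+G(d)^2\big).\0
\ee
We have $d\,G(d)\le C$ and $d\,G(d)^2\le C(1+d)^{-2}$. Also $(1+d)^{-2}\le(1+t_1)^{-2}+(1+\tau)^{-2}$, where $\tau=T-x'$ is the last Schwinger parameter. The product of the two factors is therefore at most
\be
C\,\frac{g_{t_1}}{T^3}\left(t_1^2+\frac{t_1^3}{(1+\tau)^2}\right).\0
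\ee
Its integral over the parameters other than $t_1$ is at most $Cg_{t_1}$ for $I_1$, and $Ct_1g_{t_1}$ for $I_2$. By (\ref{g}),
\be
|I_1|+|I_2|\le C\e\int_0^\infty dt_1\,e^{-\eta t_1}\,(1+t_1^{-1/2})(1+\kappa t_1)\le C\,\frac\e\eta .\0
\ee

In $I_3$ and $I_4$ the matter factor is $g_Tm_T\le Cg_{t_1}/T^2$. Call $t_0$ the parameter of the first $R_\e$. The ghost factor of $I_3$ has modulus $e_2(t_0)\le T^2$, so $|I_3|\le C\e^2\kappa\,\e^{-1}\eta^{-1}\le C\e$. That of $I_4$ is
\be
|e_2(t_0)\sigma(t_0+t_1)-\sigma(t_0)e_2(t_0+t_1)|\le C\,t_1T,\0
\ee
as one sees by subtracting the two rows. Since $\int dt_0\,dt_2\,e^{-\e(t_0+t_2)}/T\le1/\e$, we get $|I_4|\le C\e^2\kappa^2\e^{-1}\eta^{-2}\le C\e$. This proves (iii).

\subsection{Energy and closed string overlap}

Since $\psi^\eta$ is a solution, ${\cal Q}\Xi+\Xi^2=\cE$. By (\ref{Psi}) and (\ref{Xi}), the factors $U^{\pm1}$ cancel in the trace:
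\be
E=-\frac16\Tr[\Xi^3]+\frac12\Tr[\Xi\,\cE]=-\frac16\Tr[\Delta_\e^3]+\frac12\Tr[\Delta_\e\Gamma_\e].\0
\ee
This uses only cyclicity, with no integration by parts. The integrals converge absolutely: they are damped at large $T$, and at small $T$ each factor $RBc$ adds a Schwinger parameter and a dimensionless ghost insertion.

What is left is the computation of \cite{EM}, which we repeat to obtain the error term. The piece $-\e c$ of $\Delta_\e$ always collides with another $c$ and drops out. In $\Tr[\Delta_\e\Gamma_\e]=\e^2\Tr[R_\e Bc\del c\,R_\e F]$ the ghost factor is $O(T)$ and the matter factor is $O(g_T/T^2)$. Hence
\be
|\Tr[\Delta_\e\Gamma_\e]|\le C\e^2\int_0^\infty dT\,e^{-\e T}g_T\le C\e .\0
\ee
The ghost factor of $\Tr[(R_\e Bc\del c)^3]$ is $-\frac4\pi\prod_{i=1}^3\sin(\pi t_i/T)$, see \cite{BMT,BG}. Its integral over $t_1+t_2+t_3=T$ is $-3T^2/(2\pi^2)$. Since $0<g_T-1\le C/T$,
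\be
-\frac16\Tr[\Delta_\e^3]=\frac{\e^3}{4\pi^2}\int_0^\infty dT\,T^2e^{-\e T}g_T=\frac1{2\pi^2}+O(\e).\0
\ee
This is the D24-brane tension, and no ultraviolet subtraction has been made.

Finally, the trace $\Tr_{\cal V}$ with an on-shell closed string operator ${\cal V}$ at the midpoint is also cyclic, so $\Tr_{\cal V}[\Xi]=\Tr_{\cal V}[\Delta_\e]$. It is shown in \cite{EM}, eqs.\ (4.8)--(4.13), that the latter tends to the disk one-point function of ${\cal V}$ in the infrared boundary theory, which here is the D24-brane. This completes the proof of Theorem 2. $\square$

\section{Conclusions and comments}

The two conclusions of \cite{BG}, that $K+\phi_u$ is invertible and that the lump satisfies the equation of motion as a distribution, can both be achieved on a test space containing the Fock space. For the first, the cutoff must be placed on the total circumference. For the second, a second infrared scale is needed. Neither requires the deformed sliver to vanish. It is a nonzero generalized state, and (\ref{residue}) identifies it as the delta-like term sought in \cite{BG}.

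The anomaly disappears for a simple reason. The remainder of the equation of motion is gauge covariant, but the property of having a nonzero weak limit is not preserved by gauge transformations that depend on the regulator. The factor $U^{-1}$ converts $\e R_\e$, which tends to the sliver, into $\Pi$, where the long strip carries a $B$ insertion. The observables are traces and are unaffected.

The method has two immediate extensions. If $\tO^t$ is replaced by $\Omega^t$, the correlators are series in $T^{-2}$, and (\ref{inverse}) without the logarithm gives an exact inverse of $K$ on undeformed test states. Also, parts (i) and (ii) of Theorem 2 use the matter sector only through (\ref{matter}). They hold for any relevant deformation obeying these bounds and the algebra of section 3.

\subsection{Scope of the results}

The equation of motion holds in the limit in which the regulators are removed after taking the contraction, as in \cite{EM,BG,Masuda}. At finite $\e$ the field $\Psi$ is not an exact solution. The constant in Theorem 2(ii) depends on $\chi$. Apart from $\Psi$ and $\Xi$, we make no claim about states that vary with the regulators, such as the particular ones used in \cite{BG}.

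The observables belong to the family $\Psi$ and not only to its limit in $\D'$. Indeed the tachyon vacua $\psi^\eta$ have the same limit, and the brane is carried by the phantom term $\Xi$, as is already the case in \cite{EM}. We have not determined the spectrum of fluctuations. The analysis of \cite{EM} suggests that it should be sought among sliver-like states, which lie outside $\D$.

\section*{Appendix}

Here we complete the proof of Lemma 2 in the case $N=[0,w]$ and $t=T-w\le1$. The zero mode of $X$ is no longer confined when $t\to0$, and we must use the smoothness of the wave function $f$.

Write $X=x_0+\hat X$, where $\hat X$ contains the nonconstant modes of the undeformed theory. Let $\hat{\sf G}\ge0$ be their covariance, restricted to $L^2(I)$ with $I=[w,T]$. At fixed $x_0$ the integral over $\hat X$ is Gaussian. With or without the insertion $\phi'(x)$, it gives
\be
e^{ix_0\sum_jk_j}\,W(x_0,k),\qquad W=P(x_0,k)\,\exp\big[-\alpha x_0^2+ix_0\,\ell\cdot k+q(k)\big].\0
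\ee
Here $P$ is a polynomial and $q$ a quadratic form. Their coefficients are bounded and continuous down to $t=0$, because the vertex operators are at a positive distance from $I$ and the logarithmic kernel is square integrable. The function $1$ has norm $\sqrt t$ in $L^2(I)$, and the propagators from the vertex operators have norm $O(\sqrt t)$. Hence
\be
\alpha=u\,\big(1,(1+2u\hat{\sf G})^{-1}1\big)\ge\frac tC,\qquad |\ell|\le Ct .\0
\ee
On the support of $f$, each $k$ derivative of the exponential produces a factor $O(1+t|x_0|)$, which is absorbed by $e^{-\alpha x_0^2}$. So all the $k$ derivatives of $W$ are bounded by polynomials in $x_0$ of one fixed degree, uniformly in $t$ and $x$. Integrating by parts in $k$ against $f$, we obtain a function of $x_0$ that decreases faster than any power, again uniformly. By dominated convergence its integral over $x_0$ is bounded and continuous for $0\le t\le1$. Since $d(x)$ is bounded in this range, (\ref{matter}) follows.

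\end{document}
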